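\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\IIi}{${\rm II}_1$ }
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\un}{\mathrm{u}}
\newcommand{\Mat}{\mathbb M}

\title{The bimodules of coarse masas in \IIi factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the bimodules which arise from coarse masas, that is masas with absolutely continuous left-right measure, in the hyperfinite \IIi factor. A symmetric multiplicity function on $[0,1]^2$ occurs precisely when it does not vanish almost everywhere on any rectangle of positive measure. The same answer holds in every separable McDuff factor and in every separable \IIi factor with a Cartan masa. It does not extend to mixing bimodules.

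We also show that each of these factors has an orthonormal basis of the form $(u^iv^j)_{i,j\in\mathbb Z}$, for two unitaries $u$ and $v$. For a factor with property $\Gamma$, both conclusions are equivalent to the existence of a masa with Puk\'anszky invariant $\{1\}$.
\end{abstract}

\section{Introduction}\label{Intro}
J.~Dixmier \cite{Dix} began the classification of masas in \IIi factors in 1954. Since the work of L.~Puk\'anszky \cite{Puk}, the main source of invariants for a masa $A$ in a factor $M$ has been the $A$--$A$ bimodule $L^2(M)\ominus L^2(A)$. Identify $A$ with $L^\infty(X)$, where $X=[0,1]$. The bimodule is then described by a measure class on $X^2$, the \emph{left-right measure}, and a multiplicity function \cite{NS,DSS}. The essential values of this function form the Puk\'anszky invariant, and $A$ is called \emph{simple} when that invariant is $\{1\}$.

The basic problem is to decide which bimodules occur. A.~Sinclair and S.~White \cite{SW} found a continuum of singular simple masas in the hyperfinite \IIi factor $R$, and White \cite{White} went on to realise every possible Puk\'anszky invariant in $R$. Much less is known about the measure; see \cite{Muk,CFM}. Following S.~Popa \cite{PopaCoarse}, call $A$ \emph{coarse} if its left-right measure is absolutely continuous with respect to Lebesgue measure on $X^2$. Coarse masas are mixing and singular, and Popa showed that every separable \IIi factor has one of infinite multiplicity. K.~Dykema and K.~Mukherjee \cite{DM} pointed out that no masa, in any factor, was known whose left-right measure is absolutely continuous but not equivalent to Lebesgue measure.

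Our main result solves the problem for coarse masas. The bimodule of such a masa has the form
$$
\Hh_m=\bigoplus_{k\geq1}L^2(S_k),\qquad S_k=\{(s,t)\in X^2: m(s,t)\geq k\},
$$
for a symmetric measurable function $m:X^2\to\{0,1,2,\dots,\infty\}$. Say that $S\subset X^2$ is \emph{thick} if $S\cap(E\times F)$ has positive measure whenever $E,F\subset X$ have positive measure. A thick set can have arbitrarily small measure.

\begin{thm}\label{Main}
Let $M$ be a separable \IIi factor which has a Cartan masa or is McDuff, and let $m:X^2\to\{0,1,\dots,\infty\}$ be symmetric and measurable. There is a masa $A$ in $M$, with a trace-preserving identification $A\cong L^\infty(X)$, such that $L^2(M)\ominus L^2(A)\cong\Hh_m$ if and only if $\{m\geq1\}$ is thick.
\end{thm}

Some hypothesis on $M$ is needed, since masas in free group factors have unbounded multiplicity \cite{Dyk}. The theorem is new for $R$, as are the last two parts of the following corollary.

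\begin{cor}\label{Cor}
Let $M$ be as in Theorem \ref{Main}.
\begin{enumerate}[(i)]
\item There is a masa with $L^2(M)\cong L^2(A)\oplus(L^2(A)\otimes L^2(A))$.
\item Every non-empty subset of $\mathbb N\cup\{\infty\}$ is the Puk\'anszky invariant of a masa whose left-right measure is Lebesgue measure.
\item For each $t\in(0,1]$ there is a coarse simple masa whose left-right measure is Lebesgue measure restricted to a set of measure $t$. No two of these masas are conjugate by an automorphism of $M$.
\end{enumerate}
\end{cor}

Part (iii) supplies the examples missing in \cite{DM}. It also strengthens Theorem 1.1 of \cite{SW}, as the masas are mixing and $M$ need not be hyperfinite. Part (i) is the analogue for masas of Banach's simple Lebesgue spectrum problem. In $R$ it follows from Puk\'anszky's examples, and also, through \cite{NS}, from the recent solution \cite{OpenAI} of Banach's problem. We use neither.

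R.~Kadison asked whether every \IIi factor has an orthonormal basis of unitaries, and this was recently answered positively in \cite{HTXZ}. Our method gives a basis of the form familiar from the irrational rotation algebras.

\begin{thm}\label{Basis}
Let $M$ be a separable \IIi factor which has a Cartan masa or is McDuff. There are unitaries $u,v\in M$ such that $(u^iv^j)_{i,j\in\mathbb Z}$ is an orthonormal basis of $L^2(M)$.
\end{thm}

By N.~It\^o's theorem \cite{Ito}, a group which is a product of two abelian subgroups is metabelian. There is no comparable restriction on factors. Theorem \ref{Basis} applies to the property (T) factor $L(\mathbb Z^3\rtimes SL_3(\mathbb Z))$, and to $L(\mathbb F_2)\,\overline\otimes\,R$, which has no Cartan masa \cite{OP}. The free group factors have no such basis, by the work of L.~Ge and Popa on thin factors \cite{GP}. In the presence of central sequences we can say exactly when the two theorems hold.

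\begin{thm}\label{Gamma}
For a separable \IIi factor $M$ with property $\Gamma$, the following are equivalent.
\begin{enumerate}[(i)]
\item $M$ has a simple masa.
\item The conclusion of Theorem \ref{Main} holds for every $m$.
\item The conclusion of Theorem \ref{Basis} holds.
\end{enumerate}
\end{thm}

We do not know whether every factor with property $\Gamma$ satisfies these conditions. Nor do we describe the singular left-right measures which occur, though we show that they meet a further obstruction.

The masas are built as limits of finite partitions, as in \cite{PopaMASA}. The new step replaces a given partition by one which carries the same information about finitely many vectors, but for which the distribution of these vectors on $X^2$ is nearly flat. The device used resembles the masked tables of U.~Feige, J.~Kilian and M.~Naor \cite{FKN} and the port-based teleportation of \cite{IH}.

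Section \ref{Prelim} fixes notation and states the results we quote. In section \ref{Graph} we introduce a local property shared by all the factors above, and in section \ref{Label} we carry out the flattening. Theorem \ref{Main} is proved in section \ref{Masa}, and Theorems \ref{Basis} and \ref{Gamma} in section \ref{Bases}. Section \ref{Mix} gives a mixing bimodule which does not come from any masa.

\section{Preliminaries}\label{Prelim}
Throughout, $M$ is a separable \IIi factor with trace $\tr$. A \emph{partition} in $M$ is a finite family $C$ of non-zero projections with sum $1$, and $\E_C$ is the conditional expectation onto its span. The \emph{blocks} of $x\in L^2(M)$ are the vectors $cxc'$ for $c,c'\in C$. If $B=L^\infty(Z)$ is an abelian subalgebra of $M$, write $\nu_x$ for the measure on $Z^2$ given by
$$
\nu_x(E\times F)=\nm{1_Ex1_F}_2^2.
$$
Its marginals are non-atomic when $B$ is diffuse. A masa $A$ is simple exactly when $L^2(M)$ is cyclic as an $A$--$A$ bimodule.

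Lebesgue measure on $X$ and on $X^2$ is written $|\cdot|$, and $\un(E)=1_E/|E|$ is the uniform density on $E$. Partitions of $X$ are finite, with non-null Borel atoms. The \emph{rectangles} of a partition $\Pp$ are the sets $P\times P'$ for $P,P'\in\Pp$. A \emph{step function} on $X^2$ is a function constant on the rectangles of some partition.

A \emph{realisation} of $\Pp$ is a partition $(\pi(P))_{P\in\Pp}$ in $M$ with $\tr(\pi(P))=|P|$. We abbreviate $\E_{\pi(\Pp)}$ to $\E_\pi$. For $x\in L^2(M)$ and a $\Pp$-step function $f$, put
$$
f\cdot x=\sum_{P,P'}f(P,P')\,\pi(P)x\pi(P'),
$$
so that $\nm{f\cdot x}_2\leq\nm f_\infty\nm x_2$. The \emph{density} of $x$ is the $\Pp$-step function $\rho_x$ whose integral over $P\times P'$ is $\nm{\pi(P)x\pi(P')}_2^2$. It satisfies
$$
\nm{\rho_x-\rho_y}_1\leq(\nm x_2+\nm y_2)\nm{x-y}_2.
$$

Thickness is used only through the next lemma.

\begin{lem}\label{Coupling}
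Let $S$ be thick, let $E,F\subset X$ be non-null and let $\delta>0$. There is a step function $\psi$ which is a probability density on $E\times F$, has uniform marginals and satisfies $\int_S\psi\geq1-\delta$.
\end{lem}
\begin{proof}
Consider the non-negative integrable functions supported in $S\cap(E\times F)$ whose marginals are at most $\un(E)$ and $\un(F)$. By monotone convergence and Zorn's lemma there is a maximal one, $\psi_0$. If $\int\psi_0<1$, then the marginals fall short by some $\eta>0$ on non-null sets $E_0\subset E$ and $F_0\subset F$. We could then add $\eta1_{S\cap(E_0\times F_0)}$ to $\psi_0$, contradicting maximality. So $\psi_0$ has uniform marginals. Obtain $\psi$ by averaging $\psi_0$ over the rectangles of a sufficiently fine partition in which $E$ and $F$ are unions of atoms.
\end{proof}

We need Popa's free independence theorem for the ultrapower $M^\omega$, applied to the subalgebra $(C'\cap M)^\omega$.

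\begin{thm}[\cite{PopaInd}]\label{Free}
Let $C$ be a partition in $M$. There is a unitary $g\in M^\omega$ commuting with $C$ such that
$$
\E_C(x_0g^{n_1}x_1\cdots g^{n_k}x_k)=0
$$
whenever $k\geq1$, the $n_i$ are non-zero integers, $x_0,\dots,x_k\in M$ and $\E_C(x_i)=0$ for $0<i<k$.
\end{thm}

In particular, a word in $g^{\pm1}$ and $M$ with non-zero total degree in $g$ has trace zero. Cutting the spectrum of $g$ into many equal arcs gives Popa's \emph{local quantisation}: for finite $F\subset L^2(M)$ and $\epsilon>0$, there is a refinement $C_1$ of $C$ with
\begin{equation}\label{LQ}
\Big\|\sum_{c\in C_1}cxc-\E_C(x)\Big\|_2<\epsilon,\qquad x\in F.
\end{equation}

S.~Das and J.~Peterson proved that, for any bounded operator on $L^2(M)$, the weakly closed convex hull of its conjugates by the unitaries $x\mapsto uxv$ contains a scalar. Here $u$ and $v$ are unitaries in $M$. By the Hahn--Banach theorem this has the following form.

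\begin{thm}[\cite{DP}]\label{MV}
Let $T$ be a trace class operator on $L^2(M)$ with $\Tr(T)=0$. Convex combinations of the conjugates of $T$ by the unitaries $x\mapsto uxv$ have arbitrarily small trace norm.
\end{thm}

\section{Graph systems}\label{Graph}
The following definition isolates the feature of a Cartan masa that we need.

\begin{dfn}
A \emph{graph system} in $M$ consists of:
\begin{itemize}
\item a diffuse abelian subalgebra $B=L^\infty(Z)$ and a finite partition of $Z$ into Borel sets $Z_a$, the \emph{colours}, with corresponding projections $c_a\in B$;
\item a set $T$ of pairs $r=(a,b)$ with $a\neq b$, the \emph{types}, closed under the reversal $r\mapsto\bar r=(b,a)$;
\item for each $r=(a,b)\in T$, the graph $\Gg_r\subset Z_a\times Z_b$ of a partial Borel bijection, with $\Gg_{\bar r}$ the flip of $\Gg_r$;
\item for each $r=(a,b)\in T$, a unit vector $\zeta_r\in c_aL^2(M)c_b$ such that $\nu_{\zeta_r}$ is concentrated on $\Gg_r$ and $\zeta_{\bar r}=\zeta_r^*$.
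\end{itemize}
The system \emph{refines} a partition $C$ if $(c_a)$ does. It \emph{captures $x$ within $\epsilon$} if $\sum_{a\neq b}c_axc_b$ is within $\epsilon$ of the span of the $\zeta_r$.

We say that $M$ has \emph{property (G)} if, for each partition $C$, finite set $F\subset L^2(M)$ and $\epsilon>0$, there is a graph system which refines $C$ and captures every $x\in F$ within $\epsilon$.
\end{dfn}

The vectors $\zeta_r$ are orthonormal. The union $\Gg$ of the $\Gg_r$ is a graph on $Z$ in which each vertex has at most one neighbour of each colour. A set of types is \emph{symmetric} if it is closed under reversal.

\begin{thm}\label{G}
The factor $M$ has property (G) in each of the following cases.
\begin{enumerate}[(i)]
\item $M$ has a Cartan masa.
\item $M$ has property $\Gamma$, and $L^2(M)$ is a cyclic $A_1$--$A_2$ bimodule for some diffuse abelian subalgebras $A_1$ and $A_2$.
\item $M$ is McDuff.
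\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
We may assume that $F=F^*$ and, after a unitary conjugation, that the Cartan masa $B=L^\infty(Z)$ contains $C$. By \cite{FM}, the $B$--$B$ bimodule $L^2(M)$ is the $L^2$-space of a countable equivalence relation on $Z$. Approximate the off-diagonal part of each $x\in F$ by a finite-valued function supported on a symmetric Borel graph $\Gg$ of bounded degree.

Borel graphs of bounded degree have finite Borel colourings \cite{KST}. So there is a colouring refining $C$ in which distinct points at distance at most two have different colours. Refine it so that the colour of $z$ determines the values of our functions on the edge from $z$ to its neighbour of each original colour. Now $\Gg\cap(Z_a\times Z_b)$ is the graph of a partial bijection, on which each function is constant. When $a<b$ and this set is non-null, let $\zeta_{(a,b)}$ be its normalised characteristic function, and put $\zeta_{(b,a)}=\zeta_{(a,b)}^*$.
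\end{proof}

For the other cases, fix $F=\{x_1,\dots,x_d\}$. The \emph{defect} of a pair of projections $(c,c')$ is the least value of $\sum_i\mathrm{dist}(cx_ic',\ell)^2$ over lines $\ell\subset cL^2(M)c'$. It is the sum of all but the largest eigenvalue of the Gram matrix of the $cx_ic'$. Let $\Delta(C)$ be the sum of the defects over $c,c'\in C$. If $p$ is a sum of members of $C$, let $\Delta_p(C)$ be the sum over $c\leq p$ and $c'\leq1-p$. Splitting $c$ and $c'$ cannot increase the total defect of the pair.

Call $M$ \emph{s-thin} if, for every $F$, every partition has refinements with $\Delta$ arbitrarily small. This is a version of the property of that name in \cite{PopaMASA}.

\begin{lem}\label{GammaG}
An s-thin factor with property $\Gamma$ has property (G).
\end{lem}
\begin{proof}
Take $F=F^*$ and a refinement $(c_a)$ of $C$ with small defect. For $a<b$, let $\zeta_{ab}$ be a unit vector spanning the best line for $(c_a,c_b)$. Using central sequences, choose commuting projections $e_1,e_2,\dots$ which commute with the $c_a$ and have $\sum_n\nm{[e_n,\zeta_{ab}]}_2$ small. We can arrange that $e_n$ cuts each minimal projection of the algebra generated by the $c_a$ and $e_1,\dots,e_{n-1}$ nearly in half. Then the $c_a$ and the $e_n$ generate a diffuse algebra, with colours $Z_a=\{a\}\times\{0,1\}^{\mathbb N}$.

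Let $\zeta_{(a,b)}$ be the normalised projection of $\zeta_{ab}$ onto the vectors commuting with every $e_n$. It is close to $\zeta_{ab}$, and its measure is concentrated on the graph of $(a,\omega)\mapsto(b,\omega)$. Together with their adjoints, these vectors give the required system.
\end{proof}

\begin{lem}\label{Halve}
Suppose that for all $F=\{x_1,\dots,x_d\}$, $C$, $p$ and $\epsilon>0$, there is a refinement $C_1$ of $C$ with
\begin{equation}\label{Drop}
\Delta_p(C_1)\leq(1-1/d)\Delta_p(C)+\epsilon.
\end{equation}
Then $M$ is s-thin.
\end{lem}
\begin{proof}
By (\ref{LQ}), any partition has a refinement $C$ in which the pairs $(c,c)$ contribute less than $\epsilon$ to the defect. Choosing $p$ at random shows that $\Delta_p(C)\geq(\Delta(C)-\epsilon)/4$ for some $p$. Then (\ref{Drop}) gives $\Delta(C_1)\leq(1-1/(4d))\Delta(C)+2\epsilon$. So the infimum of $\Delta$ over the refinements of any partition is zero.
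\end{proof}

\begin{proof}[Proof of Theorem \ref{G} (ii)]
Conjugating $A_1$ and $A_2$ by separate unitaries preserves cyclicity, so we may assume that both contain $C$. Let $\xi$ be a cyclic vector. Refine $C$ by a fine partition from $A_1$ under $p$, and by one from $A_2$ under $1-p$. Each $px_i(1-p)$ is then close to a linear combination of the blocks of $\xi$, so $\Delta_p$ is small. Now apply Lemmas \ref{Halve} and \ref{GammaG}.
\end{proof}

The McDuff case uses L.~Vaidman's theorem on non-local measurements \cite{Vaid}. We recall its proof, because we need the measurements to be projective. Write $\Mat_n$ for the $n\times n$ matrices.

\begin{lem}[Vaidman]\label{Vaidman}
Let $(E_{jl})$ be a finite family of projections on the Hilbert space $L^2(\Mat_n)$, and let $\epsilon>0$. There are an integer $k$, partitions $C_j$ and $D_l$ in $\Mat_n\otimes\Mat_k$, and sets $\Lambda_{jl}\subset C_j\times D_l$ such that
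$$
\Big\|\sum_{(e,e')\in\Lambda_{jl}}e(\xi\otimes1)e'-(E_{jl}\xi)\otimes1\Big\|_2\leq\epsilon\nm\xi_2,\qquad\xi\in L^2(\Mat_n).
$$
\end{lem}
\begin{proof}
Regard left and right multiplication as the operations of two parties, who know the labels $j$ and $l$ respectively. The vector $1\in L^2(\Mat_k)$ is maximally entangled, and for suitable $k$ it provides any finite number of teleportation channels. To \emph{send} a $q$-dimensional register, a party measures it together with their end of a channel in the Bell basis. The other end then holds the original vector multiplied by a Weyl unitary, which is uniformly distributed over $q^2$ possibilities and is known to the sender. Below, each register is measured at most once and is not used afterwards. So the possible records of each party form a partition.

Suppose that the left party holds a vector from an orthonormal basis of $\mathbb C^q$ which depends on $(j,l)$. We claim that for each $t$ there is a procedure after which the labels and records identify the vector with probability at least $1-(1-q^{-2})^t$. This is trivial for $t=0$.

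For the inductive step, the left party sends the register through a channel indexed by $j$, with Weyl unitary $\sigma$. For every $j'$, the right party takes the end of channel $j'$, applies the unitary carrying the $(j',l)$ basis to the standard basis, and sends it through a channel indexed by $(j',l)$. If $\sigma=1$, the left party measures the ends of all channels $(j,l')$ in the standard basis. This identifies the vector, as Weyl unitaries permute the standard basis up to scalars.

If $\sigma\neq1$, the end of channel $(j,l)$ holds the corresponding vector of a basis determined by the labels and the records so far. The parties add their records to their labels and run the procedure for $t-1$ on the end of every channel $(j',l')$, using fresh channels for each. The right party does this in any event, and the left party does so only if $\sigma\neq1$. This proves the claim.

To deduce the lemma, the right party first sends its half of $L^2(\Mat_n)$ and adds the outcome to its label. Apply the claim to eigenbases of the $E_{jl}$, with $t$ large. Let $\Lambda_{jl}$ consist of the pairs of records which indicate an eigenvector in the range of $E_{jl}$.
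\end{proof}

The next argument moves the information which distinguishes two vectors into a matrix algebra. This is the decoupling principle of quantum information theory. The idea of using Theorem \ref{MV} in constructions of this kind is from \cite{PopaTight}.

\begin{proof}[Proof of Theorem \ref{G} (iii)]
It suffices to verify (\ref{Drop}) for $d\geq2$. After refining $C$, we may assume that its members have equal trace, apart from some of arbitrarily small total trace. The blocks meeting these exceptional members have small total norm, and we ignore them. Write $M=M_0\,\overline\otimes\,R$ with $C\subset M_0$ and $F$ almost contained in $L^2(M_0)$. Since $\Delta_p^{1/2}$ is a Lipschitz function of $F$, uniformly in the partition, we may assume that $F\subset L^2(M_0)$.

Fix $c\leq p$ and $c'\leq1-p$ in $C$. Let $\lambda_1\geq\lambda_2$ be the two largest eigenvalues of the Gram matrix, so that the defect of $(c,c')$ is at most $d\lambda_2$. There are unit vectors $t,t'\in\mathbb C^d$ for which $y=\sum t_icx_ic'$ and $y'=\sum t'_icx_ic'$ are orthogonal, with squared norms $\lambda_1$ and $\lambda_2$.

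The rank one operator $|y\rangle\langle y'|$ has trace zero. As $\tr(c)=\tr(c')$, Theorem \ref{MV} applies to $cL^2(M_0)c'$. Averaging preserves traces and does not increase trace norms, so we can treat the pairs $(c,c')$ one after another. Given $\eta>0$, we obtain unitaries $w_1,\dots,w_n\in M_0$ commuting with $C$ such that, for every pair,
\begin{equation}\label{Forget}
\Big\|\frac1n\sum_{i=1}^n|w_iyw_i^*\rangle\langle w_iy'w_i^*|\Big\|_1<\eta.
\end{equation}

Choose $\Mat_n\subset R$ and put $W=\sum_iw_i\otimes e_{ii}$. The vectors $z=WyW^*$ and $z'=Wy'W^*$ lie in $L^2(M_0)\otimes L^2(\Mat_n)$. View them as Hilbert--Schmidt operators $T,T'$ from the conjugate of $L^2(\Mat_n)$ to $L^2(M_0)$. The operator in (\ref{Forget}) is $TT'^*$, so $\Tr(|T||T'|)<\eta$.

Write $|T|-|T'|=K_+-K_-$ for the Jordan decomposition, let $E$ be the support of $K_+$, and put $D=|T|-K_+=|T'|-K_-$. Then $|T|(1-E)=D(1-E)$ and $|T'|E=DE$, while
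$$
\Tr(D^2)=\Tr\big((|T|-K_+)(|T'|-K_-)\big)\leq\Tr(|T||T'|)<\eta.
$$
So there is a projection $E_{cc'}$ on $L^2(\Mat_n)$ with
$$
\nm{z-(1\otimes E_{cc'})z}_2^2+\nm{(1\otimes E_{cc'})z'}_2^2<\eta.
$$

Apply Lemma \ref{Vaidman} to the $E_{cc'}$, taking $\Mat_n\otimes\Mat_k\subset R$. Refine each $c\leq p$ by the projections $W^*(c\otimes e)W$ with $e\in C_c$, and refine each $c'\leq1-p$ similarly using $D_{c'}$. Test the Gram matrices of the new blocks against $t$ for pairs in $\Lambda_{cc'}$, and against $t'$ for the other pairs. The sum of their largest eigenvalues is then at least $\lambda_1+\lambda_2$, up to an arbitrarily small error. So the defect of $(c,c')$ falls by $\lambda_2$, up to that error, which gives (\ref{Drop}).
\end{proof}

\section{Relabelling a graph system}\label{Label}
Fix a realisation $\pi$ of a partition $\Pp$, and a graph system refining $\pi(\Pp)$. Let $P_a\in\Pp$ be the atom with $c_a\leq\pi(P_a)$, and for $r=(a,b)$ put $\Pi_r=P_a\times P_b$. We shall label each point of $Z_a$ by a point of $P_a$. A single label will be uniformly distributed, but the two labels on an edge will be sent to a set which depends on the type of the edge.

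\begin{prop}\label{Relabel}
Let $\Qq$ refine $\Pp$, let $L\geq1$ and $0<\delta<1/2$, and let $I_r\subset\mathbb Z/L$ be non-empty sets with $I_{\bar r}=-I_r$. Let $N\subset T$ be symmetric and let $S\subset X^2$ be thick. There are
\begin{itemize}
\item a step function $h:X^2\to\mathbb Z/L$ with $h(t,s)=-h(s,t)$, which is uniformly distributed on each rectangle of $\Qq$, and
\item probability densities $\varphi_{zz'}$ on $P_a\times P_b$, for $z\in Z_a$, $z'\in Z_b$ and $a\neq b$, which are Borel in $(z,z')$ and have $\varphi_{z'z}(t,s)=\varphi_{zz'}(s,t)$,
\end{itemize}
with the following properties. Here $S$ is assumed symmetric and $H_r=\Pi_r\cap h^{-1}(I_r)$.
\begin{enumerate}[(i)]
\item If $(z,z')\notin\Gg$, then $\varphi_{zz'}=\un(P_a\times P_b)$.
\item If $(z,z')\in\Gg_r$ and $r\notin N$, then $(1-\delta)\un(H_r)\leq\varphi_{zz'}\leq\un(H_r)+\delta\un(\Pi_r)$.
\item If $(z,z')\in\Gg_r$ and $r\in N$, then $\int_{H_r\cap S}\varphi_{zz'}\geq1-2\delta$.
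\item Every refinement $\Pp'$ of $\Pp$ has realisations $\pi_n$ in $B$, extending $\pi$, such that $\E_{\pi_n}(x)\to\E_\pi(x)$ for all $x\in L^2(M)$. Moreover, for $x\in c_aL^2(M)c_b$ with $a\neq b$ and $Q,Q'\in\Pp'$,
$$
\nm{\pi_n(Q)x\pi_n(Q')}_2^2\to\int_{Q\times Q'}\varphi_x,\qquad\text{where }\varphi_x=\int\varphi_{zz'}\,d\nu_x(z,z').
$$
\end{enumerate}
\end{prop}

We first describe a random labelling of each connected component of $\Gg$.

\begin{con}\label{Rule}
Choose an integer $K$ larger than $2/\delta$ times the number of colours. Take measurable maps $i:X\to\{1,\dots,K\}$ and $\beta:X\to(\mathbb Z/L)^K$ such that $(i,\beta)$ is uniformly distributed on each atom of $\Qq$. Think of $i(s)$ as an index and $\beta(s)$ as a table, and set
$$
h(s,t)=\beta(s)_{i(t)}-\beta(t)_{i(s)}.
$$
The labels $\alpha_z\in X$ are chosen in two phases.
\begin{enumerate}
\item Give the vertices independent uniform indices $i_z$. Call an edge $(z,z')$ \emph{clean} if no other neighbour of $z$ has index $i_{z'}$ and no other neighbour of $z'$ has index $i_z$. For a clean edge in $\Gg_r$, choose the two entries $(\beta_z)_{i_{z'}}$ and $(\beta_{z'})_{i_z}$ uniformly, subject to
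$$
(\beta_z)_{i_{z'}}-(\beta_{z'})_{i_z}\in I_r.
$$
No entry belongs to two clean edges. Choose all the remaining entries uniformly. Then, for $z\in Z_a$, choose $\alpha_z$ uniformly from $\{s\in P_a:(i,\beta)(s)=(i_z,\beta_z)\}$. All these choices are independent.

\item Take the pairs $\{r,\bar r\}\subset N$ one at a time. Suppose that $h$, and the joint densities of all pairs of labels so far, are step functions for a partition $\mathcal S$ refining $\Pp$. For $E,F\in\mathcal S$, let $\psi_{EF}$ be given by Lemma \ref{Coupling}. Redraw every label inside its own atom of $\mathcal S$, as follows. The two labels on an edge of $\Gg_r$ are drawn jointly from the appropriate $\psi_{EF}$, and every other label is drawn uniformly. These draws are independent, which makes sense because $\Gg_r$ is a matching.
\end{enumerate}
Let $\varphi_{zz'}$ be the joint density of $(\alpha_z,\alpha_{z'})$ at the end.
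\end{con}

\begin{proof}[Proof of Proposition \ref{Relabel}]
The stated properties of $h$ are clear. Condition on the indices in the first phase. Each table is then uniform. Two tables are independent unless their vertices form a clean edge, in which case they are uniform subject to the one constraint on that edge. Given $i_z$ and $i_{z'}$, an edge fails to be clean with probability $\gamma\leq\delta$. So after the first phase each label is uniform, (i) holds, and an edge of $\Gg_r$ has density
$$
(1-\gamma)\un(H_r)+\gamma\un(\Pi_r),
$$
with $\gamma$ a function of $(i(s),i(t))$. This gives the inequalities in (ii) for every type.

Consider the step of the second phase which treats $\{r,\bar r\}$. If two vertices do not form an edge of this type, their new labels are conditionally independent and uniform on their atoms. Their joint density was an $\mathcal S$-step function, so it does not change. On an edge of $\Gg_r$ the value of $h$ does not change, and the new density has mass at least $1-\delta$ on $S$. All densities are again step functions for a common partition. This proves (i)--(iii), and each $\alpha_z$ remains uniform on $P_a$.

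For (iv) we remove the randomness, by the method of M.~Ab\'ert and B.~Weiss \cite{AW}. The construction can be driven by independent identically distributed variables $\omega_z$, one for each vertex, where the choices for an edge are made at its end of smaller colour. Then $\alpha_z$ is a function of the variables in a ball of fixed radius about $z$, and this function depends only on the coloured ball. In particular $\varphi_{zz'}$ is Borel in $(z,z')$.

Take increasing finite Borel partitions of $Z$ which separate points. At level $n$, attach independent variables to the cells of the $n$-th partition, and give each point the variable of its cell. The same rule now yields a random Borel map $\alpha^n:Z\to X$ with $\alpha^n(Z_a)\subset P_a$. For any finite set of points, the joint law of their labels is that of Construction \ref{Rule} once $n$ is large.

The marginals of $\nu_x$ are non-atomic and balls are finite. So for $\nu_x\times\nu_x$-almost every two pairs of points, the balls about the first pair are disjoint from the balls about the second. By dominated convergence, the random variable
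$$
\nu_x\{(z,z'):\alpha^n(z)\in Q,\ \alpha^n(z')\in Q'\}
$$
has mean tending to $\int_{Q\times Q'}\varphi_x$ and variance tending to zero. In the same way, for $Q\subset P\in\Pp$ and $x\in L^2(M)$,
$$
\tr\big((1_Q\circ\alpha^n)x\big)\to\frac{|Q|}{|P|}\tr(\pi(P)x)
$$
in probability. Along a subsequence, almost surely, all these limits hold for countable dense sets of $x$, and hence for all $x$. Fix such an outcome. Taking $x=1$ shows that the trace of $1_Q\circ\alpha^n$ tends to $|Q|$. Altering these projections within each $\pi(P)$, on sets of measure tending to zero, gives the realisations $\pi_n$.
\end{proof}

\section{Masas with prescribed multiplicity}\label{Masa}
In view of Theorem \ref{G}, the sufficiency in Theorem \ref{Main} is a special case of the following result.

\begin{thm}\label{Realise}
Suppose that $M$ has property (G), and that $m$ is symmetric and measurable with $S_1$ thick. There is a trace-preserving embedding of $L^\infty(X)$ onto a masa $A$ of $M$ such that $L^2(M)\ominus L^2(A)\cong\Hh_m$.
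\end{thm}

We fix $M$ and $m$ as in this theorem, and build the embedding together with a cyclic vector for each summand $L^2(S_k)$.

\begin{dfn}
A \emph{stage} consists of a realisation $\pi$ of a partition $\Pp$ and self-adjoint vectors $x_1,\dots,x_d\in L^2(M)$ which are separated in the following sense. For some partition $C$ refining $\pi(\Pp)$, every $cx_kc$ is zero, and for each $c,c'\in C$ there is at most one $k$ with $cx_kc'\neq0$. The \emph{errors} of the stage are $e_k=\nm{\rho_{x_k}-1_{S_k}}_1$.
\end{dfn}

A new vector $y$ may have a large component in the span of $C$, and a graph system refining $C$ cannot see this component. Our first use of Proposition \ref{Relabel} is to replace $C$ by a partition which still separates the $x_k$ but is almost orthogonal to $y$. We also set aside some spare types $V_k$.

\begin{lem}\label{Prepare}
Take a stage, a vector $y$ with $\E_\pi(y)=0$, and $\epsilon>0$. There are a graph system refining $\pi(\Pp)$ and pairwise disjoint symmetric sets of types $T_1,\dots,T_d,V_1,\dots,V_d$ such that:
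\begin{enumerate}[(i)]
\item $x_k$ is within $\epsilon$ of a self-adjoint vector $\tilde x_k=\sum_{r\in T_k}\lambda_r\zeta_r$, with every $\lambda_r\neq0$;
\item $y$ is within $\epsilon$ of a vector $\tilde y=\sum_r\mu_r\zeta_r$, with $\mu_r=0$ on every $V_k$;
\item for each $k$, the rectangles $\Pi_r$ with $r\in V_k$ cover $X^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a graph system which refines $C$ and captures the $x_k$ closely. Apply Proposition \ref{Relabel} with $L=2d+1$, $N=\emptyset$ and $\delta$ small. Here $I_r=\{k,-k\}$ if $\zeta_r$ lies in a block of $C$ on which $x_k$ is non-zero, and $I_r=\mathbb Z/L$ if there is no such $k$. Let $\Pp'$ be a refinement of $\Pp$ for which $h$ is a step function, and work with $\pi_n$ for large $n$. By parts (ii) and (iv) of the proposition, the self-adjoint vector
$$
x_k^\circ=1_{\{h=\pm k\}}\cdot x_k
$$
is close to $x_k$, while $\E_{\pi_n}(y)$ and the $\E_{\pi_n}(x_k)$ are close to zero. No block of $\pi_n(\Pp')$ is non-zero for two of the $x_k^\circ$.

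By (\ref{LQ}), there is a refinement $C_1$ of $\pi_n(\Pp')$ for which the diagonal blocks of $y$ and of the $x_k^\circ$ have small total norm. Refine $C_1$ further so that each $\pi(P)$ dominates $2d$ distinct members $c_{P,k},c'_{P,k}$ of very small trace. Delete from $y$ and the $x_k^\circ$ all diagonal blocks, and all blocks meeting one of these small projections. The resulting vectors $y^1$ and $x_k^1$ are still close to $y$ and $x_k$.

Now take a second graph system, refining $C_1$. We require it to capture closely $y^1$, the $x_k^1$, and one unit vector from each of the spaces $c_{P,k}L^2(M)c'_{P',k}$. Let $\tilde y$ and $\tilde x_k$ be the orthogonal projections of $y^1$ and $x_k^1$ onto the span of the $\zeta_r$, and let $T_k$ be the set of types appearing in $\tilde x_k$. Each space $c_{P,k}L^2(M)c'_{P',k}$ contains some $\zeta_r$. Let $V_k$ consist of these types, for $P,P'\in\Pp$, together with their reversals.
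\end{proof}

Here is the inductive step. The functions $f_k$ are chosen before the new errors are prescribed, so the approximation to $y$ will survive later steps.

\begin{prop}\label{Step}
Take a stage with $d\geq1$, a unit vector $y\in L^2(M)$ and $\epsilon>0$. There are step functions $f_1,\dots,f_d$ with the following property. For every $\epsilon'>0$ there is a stage $(\Pp',\pi',x'_1,\dots,x'_d)$ with all errors less than $\epsilon'$, such that $\pi'$ extends $\pi$, the $f_k$ are $\Pp'$-step functions, and
$$
\nm{x'_k-x_k}_2^2\leq5e_k+\epsilon,\qquad\Big\|y-\E_\pi(y)-\sum_kf_k\cdot x'_k\Big\|_2\leq\frac56.
$$
Moreover, $\Pp'$ can be taken to refine any given partition.
\end{prop}
\begin{proof}
Apply Lemma \ref{Prepare} to $y-\E_\pi(y)$, with a tolerance much smaller than $\epsilon$, and write $\rho_k$ for the density of $\tilde x_k$. It suffices to obtain
\begin{equation}\label{Goal}
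\nm{x'_k-\tilde x_k}_2^2\leq5\nm{\rho_k-1_{S_k}}_1+o(1),\qquad
\Big\|\tilde y-\sum_kf_k\cdot x'_k\Big\|_2\leq\sqrt{2/3}\,\nm{\tilde y}_2+o(1),
\end{equation}
since $\sqrt{2/3}<5/6$. Here $o(1)$ denotes a quantity made arbitrarily small by the choices below.

\smallskip\noindent\emph{The choice of labelling.}
Call a rectangle of $\Pp$ \emph{$k$-good} if $S_k$ occupies at least half of it, and let $Y_k$ be the union of the $k$-good rectangles. Let $O_k$ be the set of $r\in T_k$ for which $\Pi_r$ is $k$-good. Let $N$ be the set of types lying in no $O_k$ and no $V_k$. Put $U_1=O_1\cup N$, and $U_k=O_k$ for $k\geq2$. The symmetric sets $U_k$ and $V_k$ partition $T$.

For $r\in O_k$, define
$$
w_r=|\lambda_r|^2\Big/\int_{\Pi_r}\rho_k.
$$
These weights sum to $1$ over the types in $O_k$ with a given rectangle, and $w_{\bar r}=w_r$. For large $L$, choose sets $I_r$ with $I_{\bar r}=-I_r$ such that
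\begin{itemize}
\item $|I_r|/L=w_r+o(1)$ for $r\in O_k$, $|I_r|=1$ for $r\in N$, and $I_r=\mathbb Z/L$ for $r\in V_k$;
\item for each $k$, distinct types in $U_k$ with the same rectangle have disjoint sets $I_r$.
\end{itemize}
For a rectangle $P\times P$ this is done by placing the sets for the types $(a,b)$ with $a<b$ inside $\{1,\dots,\lfloor(L-1)/2\rfloor\}$. For the other rectangles there is no interaction between $r$ and $\bar r$.

Next choose $\Qq$ so fine that each $1_{S_k}$ is within a small multiple of $\min_r|\Pi_r|/L$ of a $\Qq$-step function, in $L^1$. Apply Proposition \ref{Relabel} with $S=S_1$ and $\delta$ small. Write $\varphi_r=\varphi_{\zeta_r}$ and
$$
G_r=H_r\cap S_k\cap\{\varphi_r>0\},\qquad r\in U_k.
$$
For fixed $k$ these are disjoint subsets of $S_k$. Since $h$ is uniform on the rectangles of $\Qq$, we have $|H_r\cap S_k|\geq(1/2-o(1))|H_r|$ for $r\in O_k$. Parts (ii) and (iii) of the proposition now give
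\begin{equation}\label{Third}
\int_{G_r}\varphi_r\geq\frac13,\qquad r\in U_k.
\end{equation}
Also, $\sum_{r\in V_k}\varphi_r>0$ almost everywhere on $X^2$.

\smallskip\noindent\emph{An exact solution in a model.}
Consider the Hilbert space $\mathcal K=\bigoplus_{r\in T}L^2(X^2,\varphi_r)$. Let $\hat x_k$ and $\hat y$ be the vectors whose coordinates are the constant coefficients of $\tilde x_k$ and $\tilde y$. Put $\theta_r=\lambda_r/|\lambda_r|$ if $r$ lies in some $T_k$, and $\theta_r=1$ otherwise. Define $\xi^k\in\mathcal K$ by
$$
\xi^k_r=\begin{cases}
\theta_r\,\varphi_r^{-1/2}\,1_{G_r},&r\in U_k,\\
\big(\sum_{r'\in V_k}\varphi_{r'}\big)^{-1/2}\,1_{S_k\setminus\bigcup_{r'\in U_k}G_{r'}},&r\in V_k,\\
0,&\text{otherwise.}
\end{cases}
$$
Then $\xi^k_{\bar r}(t,s)=\overline{\xi^k_r(s,t)}$ and
\begin{equation}\label{Exact}
\sum_r|\xi^k_r|^2\varphi_r=1_{S_k}.
\end{equation}

For $r\in O_k$ we have $|\lambda_r|^2\varphi_r\geq(1-o(1))\rho_k$ on $H_r$, and these sets $H_r$ cover all but $o(1)$ of $Y_k\cap\{\rho_k>0\}$. Every coordinate contributes non-negatively to $\langle\xi^k,\hat x_k\rangle$, so
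$$
\langle\xi^k,\hat x_k\rangle\geq\int_{Y_k\cap S_k}\rho_k^{1/2}-o(1).
$$
Therefore
$$
\|\xi^k-\hat x_k\|^2\leq\int_{Y_k}\big(1_{S_k}-\rho_k^{1/2}\big)^2+\int_{X^2\setminus Y_k}(1_{S_k}+\rho_k)+o(1).
$$
The first integrand is at most $|1_{S_k}-\rho_k|$, and the second is at most $|1_{S_k}-\rho_k|+2\rho_k$. On a rectangle $\Pi$ which is not $k$-good, $\rho_k$ is constant and so
$$
\int_\Pi\rho_k\leq2\int_{\Pi\setminus S_k}\rho_k\leq2\int_\Pi|1_{S_k}-\rho_k|.
$$
It follows that
\begin{equation}\label{ModelX}
\|\xi^k-\hat x_k\|^2\leq5\nm{\rho_k-1_{S_k}}_1+o(1).
\end{equation}

Now let $g_k=\sum_{r\in U_k}\mu_r\overline{\theta_r}\varphi_r^{1/2}1_{G_r}\in L^2(S_k)$. On $G_r$, only the $r$-th coordinate of $\xi^k$ is non-zero. So $\sum_kg_k\xi^k$ has coordinates $\mu_r1_{G_r}$ on the $U_k$ and vanishes on the $V_k$. By (\ref{Third}), it is within $\sqrt{2/3}\,\nm{\tilde y}_2$ of $\hat y$. By (\ref{Exact}), we may approximate the $g_k$ by step functions $f_k$ so that
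\begin{equation}\label{ModelY}
\Big\|\hat y-\sum_kf_k\xi^k\Big\|\leq\sqrt{2/3}\,\nm{\tilde y}_2+o(1).
\end{equation}
This fixes the $f_k$.

\smallskip\noindent\emph{Return to $M$.}
Given $\epsilon'$, approximate each $\xi^k$ very closely by a vector $\eta^k$ whose coordinates are step functions, vanish outside $U_k\cup V_k$ and have the same symmetry as those of $\xi^k$. Take $\Pp'$ as fine as we please, with the $f_k$ and the $\eta^k_r$ all $\Pp'$-step functions, and take $\pi_n$ from Proposition \ref{Relabel} (iv). For $\eta\in\mathcal K$ with $\Pp'$-step coordinates, use $\pi_n$ to define
$$
\Theta_n\eta=\sum_r\eta_r\cdot\zeta_r.
$$
The summands lie in different blocks of $(c_a)$. So the density of $\Theta_n\eta$ converges to the function obtained by averaging $\sum_r|\eta_r|^2\varphi_r$ over the rectangles of $\Pp'$. In particular $\nm{\Theta_n\eta}_2\to\nm\eta$. We also have $\Theta_n\hat x_k=\tilde x_k$, $\Theta_n\hat y=\tilde y$ and $\Theta_n(f\eta)=f\cdot\Theta_n\eta$.

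Put $\pi'=\pi_n$ and $x'_k=\Theta_n\eta^k$ for large $n$. These vectors are self-adjoint, and they are separated by the non-zero projections $c_a\pi'(Q)$. By (\ref{Exact}) their errors are less than $\epsilon'$, provided that $\eta^k$ is close enough to $\xi^k$ and $\Pp'$ is fine enough. Finally, (\ref{ModelX}) and (\ref{ModelY}) give (\ref{Goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Realise}]
Let $(y_n)$ be dense in the unit sphere of $L^2(M)$. Begin with the trivial partition, no vectors and $\epsilon_0=1$. Suppose that we have a stage $(\Pp_n,\pi^n,x^n_1,\dots,x^n_n)$ with errors at most $\epsilon_n^2$. Append $x^n_{n+1}=0$, and apply Proposition \ref{Step} to $y_{n+1}$ with $\epsilon=\epsilon_n^2$. Once the $f_k$ are known, choose $0<\epsilon_{n+1}\leq\epsilon_n/2$ with
$$
6\epsilon_{n+1}\sum_k\nm{f_k}_\infty\leq\frac1{12}.
$$
Take the next stage with errors at most $\epsilon_{n+1}^2$, and with $\Pp_{n+1}$ refining the dyadic partition of order $n+1$.

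The $\pi^n$ extend to a trace-preserving embedding $\pi$ of $L^\infty(X)$ onto a subalgebra $A$. For $k\leq n$ we have $\|x_k^{n+1}-x_k^n\|_2\leq3\epsilon_n$. So $x^n_k$ converges to some $x_k$, with $\|x_k-x_k^n\|_2\leq6\epsilon_n$ for $n\geq k$. The errors tend to zero and the vectors at each stage are separated. Hence, for Borel sets $E,F\subset X$,
$$
\langle\pi(E)x_k\pi(F),x_l\rangle=\delta_{kl}\,|S_k\cap(E\times F)|,\qquad\langle\pi(E)x_k\pi(F),1\rangle=0.
$$
Thus $1$ and the $x_k$ generate a closed bimodule isomorphic to $L^2(A)\oplus\Hh_m$. Each $y_n$ lies within $5/6+1/12<1$ of this bimodule, which is therefore all of $L^2(M)$. Since the diagonal of $X^2$ is null, $\Hh_m$ has no non-zero central vectors, and so $A$ is a masa.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{Cor}]
Only the necessity of thickness remains in the theorem. Non-null sets $E,F\subset X$ contain disjoint non-null subsets $E_0,F_0$. As $M$ is a factor, $1_{E_0}L^2(M)1_{F_0}$ is non-zero, and it is orthogonal to $L^2(A)$. So $S_1\cap(E_0\times F_0)$ is non-null.

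For the corollary, take $m=1$ in (i). In (ii), take a symmetric $m$ whose essential range is the given set. For (iii), let $U$ be a symmetric dense open subset of $\mathbb R/\mathbb Z$ of measure $t$, and let $m$ be the characteristic function of $\{(s,s'):s-s'\in U\}$. This set is thick, because $1_E*1_{-F}$ is continuous and not identically zero. The measure of $S_1$ is a conjugacy invariant of the masa.
\end{proof}

\section{Bases generated by two unitaries}\label{Bases}
We now repeat the construction with a single vector, which has to remain unitary. Errors can no longer be repaired by rescaling blocks, so we first show how to repair them within the unitary group.

\begin{lem}\label{Correct}
Let $C$ and $D$ be partitions in $M$. For a unitary $w$, put
$$
k_w(p,q)=\frac{\tr(pwqw^*)}{\tr(p)\tr(q)},\qquad p\in C,\ q\in D.
$$
If $|k_w-1|\leq\delta\leq1/36$ everywhere, then there is a unitary $w'$ with $k_{w'}=1$ and $\nm{w'-w}_2\leq13\delta^{1/4}$.
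\end{lem}
\begin{proof}
It suffices to find $w'$ with $|k_{w'}-1|\leq\delta/2$ and $\nm{w'-w}_2\leq2\delta^{1/4}$, for we can then iterate and pass to the limit. The function $k_w$ is the kernel, with respect to the trace, of the map $q\mapsto\E_C(wqw^*)$. We compose such doubly stochastic kernels as we compose the maps. If one factor of a composition is everywhere within $\delta'$ of $1$, then so is the composition.

Put $\eta=\delta^{1/2}$ and $\sigma=1-(1-\eta)(k_w-1)/\delta$. This is a non-negative doubly stochastic kernel. Cutting the members of $C$ and $D$ into pieces of trace $\sigma(p,q)\tr(p)\tr(q)$ and matching the pieces gives a unitary $z$ with $k_z=\sigma$.

Let $\kappa$ be the kernel of $p\mapsto\E_C(zw^*pwz^*)$ on $C\times C$. Multiplying $z$ on the right by a unitary commuting with $D$ does not change $k_z$. If we use the unitary of Theorem \ref{Free} for $D$, then $\kappa$ becomes the composition of $\sigma$ with the transpose of $k_w$. Using a suitable term of a sequence representing that unitary, we may therefore assume that $|\kappa-1|\leq2\delta$.

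Now let $g$ be given by Theorem \ref{Free} for $C$, and put
$$
w_n=w(w^*gz)^n=(gzw^*)^{n-1}gz,\qquad n\geq1,
$$
and $w_0=w$. Expand $w_nqw_n^*$ from the inside, writing each element of $M$ as its expectation onto $C$ plus a centred part. By Theorem \ref{Free}, a centred part in the middle contributes nothing to $\E_C$. Hence $k_{w_n}=\kappa^{n-1}\circ\sigma$ for $n\geq1$. Counting the degree in $g$ shows that $\tr(pw_nqw_{n'}^*)=0$ and $\tr(w_nw_{n'}^*)=0$ for $n\neq n'$.

With $t=(1-\eta)^{1/2}$, the function
$$
f(s)=\frac{t+s}{1+ts}=t+\eta s+\sum_{n\geq2}a_ns^n
$$
maps the unit circle to itself, and $\sum_{n\geq2}a_n^2\leq\eta$. The unitary $w'=wf(w^*gz)\in M^\omega$ satisfies
$$
k_{w'}-1=(1-\eta)(k_w-1)+\delta(\sigma-1)+\sum_{n\geq2}a_n^2(\kappa^{n-1}\circ\sigma-1).
$$
The first two terms cancel, so $|k_{w'}-1|\leq2\delta^{3/2}<\delta/2$. Also $\nm{w'-w}_2^2=2-2t\leq2\eta$. A suitable term of a sequence of unitaries representing $w'$ has the required properties.
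\end{proof}

Work in $\widetilde M=M\otimes\Mat_2$, and suppose that this factor has property (G). Split $X$ into two halves $X_1$ and $X_2$. We consider only partitions refining $\{X_1,X_2\}$, and realisations with $\pi(X_i)=e_{ii}$. Call $w\in\widetilde M$ \emph{flat} for $\pi$ if $ww^*=e_{11}$, $w^*w=e_{22}$ and $\rho_w=2$ on $X_1\times X_2$.

\begin{lem}\label{StepU}
Let $w$ be flat for a realisation $\pi$ of $\Pp$, let $y\in e_{11}L^2(\widetilde M)e_{22}$ and let $\epsilon>0$. There are a refinement $\Pp'$ of $\Pp$, as fine as we please, a realisation $\pi'$ extending $\pi$, an element $w'$ which is flat for $\pi'$, and a $\Pp'$-step function $f$ such that
$$
\nm{w'-w}_2<2\epsilon,\qquad\nm{y-f\cdot w'}_2<2\epsilon.
$$
\end{lem}
\begin{proof}
Let $M_\pi$ be the commutant of $\pi(\Pp)$ in $\widetilde M$. For atoms $P\subset X_1$ and $P'\subset X_2$, the space $\pi(P)L^2(\widetilde M)\pi(P')$ is an irreducible $M_\pi$--$M_\pi$ bimodule, and $\pi(P)w\pi(P')\neq0$. So $M_\pi wM_\pi$ spans a dense subspace of $e_{11}L^2(\widetilde M)e_{22}$. By density and scaling, we may assume that $y$ is a unit vector in the span of the $p_iwp_j$, for some projections $p_1,\dots,p_k\in M_\pi$.

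For $\theta\in\mathbb R^{2k}$ put
$$
w_\theta=\Big(\prod_{j=1}^k\exp(i\theta_jp_j)\Big)\,w\,\Big(\prod_{j=1}^k\exp(i\theta_{k+j}p_j)\Big).
$$
Each $w_\theta$ is flat for $\pi$. As a function of $\theta$ this is a trigonometric polynomial, so its values span a finite dimensional space $W$. Differentiating at zero shows that $y\in W$.

Let $O$ be a ball about $0$ on which $\nm{w_\theta-w}_2<\epsilon$, with normalised Lebesgue measure. If $\lambda$ is a non-zero functional on $W$, then $\lambda(w_\theta)\neq0$ for almost all $\theta$. By compactness of the unit sphere of $W^*$, there is $\kappa>0$ such that, for every $\lambda$, the set
$$
\{\theta\in O:|\lambda(w_\theta)|<\kappa|\lambda(y)|\}
$$
has measure at most $\epsilon^2$.

Take a graph system which refines $\pi(\Pp)$ and captures the unit ball of $W$ within $\eta$, where $\eta$ is much smaller than $\kappa\epsilon$. Put $\lambda_r=\langle\,\cdot\,,\zeta_r\rangle$. By Fubini's theorem there is $\theta\in O$ such that, for $x=w_\theta$, the types with $|\lambda_r(x)|<\kappa|\lambda_r(y)|$ contribute at most $\epsilon^2$ to $\sum_r|\lambda_r(y)|^2$. Put $f_r=0$ for these types and for those with $\lambda_r(x)=0$, and put $f_r=\lambda_r(y)/\lambda_r(x)$ otherwise. Then $|f_r|\leq1/\kappa$ and
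\begin{equation}\label{Dominate}
\Big\|y-\sum_rf_r\lambda_r(x)\zeta_r\Big\|_2\leq\eta+\epsilon.
\end{equation}

Let $T^+$ be the set of types with $\nu_x(\Gg_r)>0$. It contains every $r$ with $\lambda_r(x)\neq0$, and its rectangles lie in $X_1\times X_2$. Fix a small $\delta$. For large $L$ and each rectangle $\Pi$ of a type in $T^+$, partition $\mathbb Z/L$ into sets $I_r$ indexed by the types in $T^+$ with $\Pi_r=\Pi$. Do this so that $\nu_x(\Gg_r)L/|I_r|$ is within a factor $1\pm\delta$ of the total $\nu_x$-mass of these types. Put $I_{\bar r}=-I_r$, and put $I_r=\mathbb Z/L$ for the remaining types.

Apply Proposition \ref{Relabel} with $N=\emptyset$. The part of $\nu_x$ lying off $\Gg$ contributes a constant density on each rectangle, by part (i). Since $x$ is flat for $\pi$, parts (i) and (ii) show that $\int\varphi_{zz'}\,d\nu_x$ lies between $2(1-2\delta)$ and $2(1+2\delta)$ on $X_1\times X_2$.

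Let $f$ equal $f_r$ on $H_r$ for $r\in T^+$, and zero elsewhere. Take any refinement $\Pp'$ of $\Pp$ for which $f$ is a step function, and let $\pi'=\pi_n$ with $n$ large. By part (iv), $|\rho_x/2-1|\leq3\delta$ on $X_1\times X_2$, and $\nm{f\cdot\zeta_r-f_r\zeta_r}_2\leq3\delta^{1/2}/\kappa$ for $r\in T^+$. Lemma \ref{Correct} gives $w'$, flat for $\pi'$, with $\nm{w'-x}_2\leq13(3\delta)^{1/4}$. Combining this with (\ref{Dominate}),
$$
\nm{y-f\cdot w'}_2\leq\eta+\epsilon+\kappa^{-1}\big(\eta+3\delta^{1/2}+13(3\delta)^{1/4}\big).
$$
Both conclusions hold once $\delta$ is small enough.
\end{proof}

\begin{thm}\label{BasisG}
If $M\otimes\Mat_2$ has property (G), then $L^2(M)$ has an orthonormal basis $(u^iv^j)_{i,j\in\mathbb Z}$ with $u$ and $v$ unitaries in $M$.
\end{thm}
\begin{proof}
Start with $w=e_{12}$, which is flat for $\{X_1,X_2\}$. Apply Lemma \ref{StepU} repeatedly, running through a dense sequence of vectors $y$ in which each term is repeated infinitely often. Let the partitions generate the Borel sets. Choose the tolerances to decrease so fast that all later changes to $w$ alter the $n$-th vector $f\cdot w'$ by at most $2^{-n}$.

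In the limit we obtain an embedding $\pi$ of $L^\infty(X)$ and a partial isometry $w$ from $e_{22}$ to $e_{11}$. This $w$ is cyclic for $e_{11}L^2(\widetilde M)e_{22}$, and
$$
\nm{\pi(E)w\pi(F)}_2^2=2|E||F|,\qquad E\subset X_1,\ F\subset X_2.
$$
Identify $M$ with $e_{11}\widetilde Me_{11}$, and put $A_1=\pi(L^\infty(X_1))$ and $A_2=w\pi(L^\infty(X_2))w^*$. Then $A_1A_2$ spans a dense subspace of $L^2(M)$, and the normalised trace of $M$ satisfies $\tr(a_1a_2)=\tr(a_1)\tr(a_2)$ for $a_i\in A_i$. Take $u$ and $v$ to be Haar unitaries generating $A_1$ and $A_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Basis} and \ref{Gamma}]
Having a Cartan masa and being McDuff both pass to $M\otimes\Mat_2$. So Theorem \ref{Basis} follows from Theorems \ref{G} and \ref{BasisG}.

Now let $M$ have property $\Gamma$. Under condition (i) or (iii) of Theorem \ref{Gamma}, $L^2(M)$ is cyclic over a pair of diffuse abelian subalgebras. Theorem \ref{G} (ii) and Theorem \ref{Realise} then give (ii). Taking $m=1$ shows that (ii) implies (i). Finally, if $A$ is a simple masa in $M$, then $A\oplus A$ is a simple masa in $M\otimes\Mat_2$. This factor has property $\Gamma$ and hence property (G), so (i) implies (iii).
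\end{proof}

\section{A mixing bimodule which does not occur}\label{Mix}
Coarse masas are mixing, and one might expect Theorem \ref{Main} to hold for every symmetric mixing bimodule which charges all rectangles. We end by showing that it does not. A probability measure $\nu$ on $X^2$ with Lebesgue marginals defines a Markov operator on $L^2(X)$, and the bimodule $L^2(\nu)$ is mixing when this operator is compact.

\begin{prop}
There is a symmetric probability measure $\nu$ on $X^2$, with Lebesgue marginals and compact Markov operator, such that $\nu(E\times F)>0$ for all non-null $E$ and $F$, but no masa in any separable \IIi factor has left-right measure absolutely continuous with respect to $\nu$.
\end{prop}
\begin{proof}
By \cite{LPS}, there are finite regular graphs $Y_n$ of girth at least five whose normalised adjacency operators have norms $\lambda_n\to0$ on functions of mean zero. Identify $X$ with $\prod_nY_n$. Let $\nu_k$ be the product of the uniform measures on $Y_n\times Y_n$ for $n\leq k$ and on the directed edges of $Y_n$ for $n>k$. Put $\nu=\sum_{k\geq1}2^{-k}\nu_k$. The Markov operator of $\nu_k$ is compact, and lies within $\sup_{n>k}\lambda_n$ of the projection onto the constants. This gives the positive assertions.

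Suppose that $A\cong L^\infty(X)$ is a masa in $M$ with $\nu_x\ll\nu$ for every $x$ orthogonal to $A$. Let $(p_j)_{j\in Y_n}$ be the partition given by the $n$-th coordinate. For $x\in M$ orthogonal to $A$, let $x_n$ be the sum of the blocks $x_{jl}=p_jxp_l$ over adjacent $j$ and $l$. For $\nu$-almost every pair of points, the $n$-th coordinates are adjacent for all large $n$. So $\nm{x_n-x}_2\to0$.

Two distinct vertices of $Y_n$ have at most one common neighbour. Expanding $\nm{x_nx_n^*}_2^2$ therefore gives
$$
\nm{x_n}_4^4\leq\sum_j\tr\Big(\big(\sum_{l\sim j}x_{jl}x_{jl}^*\big)^2\Big)+\sum_l\tr\Big(\big(\sum_{j\sim l}x_{jl}^*x_{jl}\big)^2\Big)\leq2\nm x^4.
$$
As $Y_n$ has no triangles, $\tr(x_ny_nz_n)=0$ for all $x,y,z\in M$ orthogonal to $A$. By H\"older's inequality we may pass to the limit, so $\tr(xyz)=0$. However, $M$ contains a system of $3\times3$ matrix units with diagonal in $A$. The elements $e_{12},e_{23},e_{31}$ are orthogonal to $A$ and their product has trace $1/3$, which is a contradiction.
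\end{proof}

\end{document}
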